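# Optimal quantum illumination advantage in Doppler radar with stable and random phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Doppler radar infers the speed of a target from the spectrum of its echo. In bright thermal noise, entangled light from parametric downconversion was found numerically to raise the quantum Fisher information by 3 dB over a coherent pulse of equal energy and duration. In this paper we optimize over all probes. We first show that entanglement turns thermal noise into plain loss: a radar with transmissivity $\eta$ and $N_B$ background photons per mode can imitate a background-free radar with transmissivity $\eta/(N_B+1)$, even one that uses nonclassical light. For a stable echo phase, we deduce that the optimal advantage is exactly $(2N_B+1)/(N_B+1-\eta)$, which exceeds 3 dB if and only if $\eta>1/2$. If the phase is random from pulse to pulse and each pulse carries at most $n$ photons, the optimal advantage over all probes without signal–idler entanglement is $2N_B/(\eta n)$ to leading order for weak echoes. It is therefore unbounded. We also give an explicit receiver for downconverted light, with a guarantee that holds at finite bandwidth and with a lossy idler.

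## I. Introduction

Entanglement can improve remote sensing even when the environment destroys it. The standard example is quantum illumination (QI) [1,2], where a stored idler helps to detect a faint reflector in thermal noise. The limit for detection is known [3], and both Gaussian states and high-dimensional single-photon Bell states approach it [4]. For Gaussian states it suffices to heterodyne the echo and then process the idler, which converts the correlations into a nearly pure coherent state [5]; see also Ref. [6]. Related advantages exist for phase estimation [7,8] and ranging [9].

Less is known about velocity. Quantum Doppler protocols have been studied without a thermal background [10], and the best Gaussian probes for lossless mode transformations were recently identified [11,12]. Wei, Albarelli, Li and Giovannetti [13] included thermal noise. They computed numerically the quantum Fisher information (QFI) of light from spontaneous parametric downconversion (SPDC), and found a 3 dB advantage for weak signals in a bright background. They left open the optimal probe, a probe-independent bound, and a receiver.

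A further question concerns the phase of the echo, which is fixed in their calculation but often fluctuates in practice. In target detection, fading reduces the QI advantage [14,15], and an unknown phase removes it for a broad class of mode-by-mode receivers [16]. On the other hand, Davis, Sorelli, Thiel and Smith [17] compared three probes in a noisy interferometer with common phase fluctuations, and found an advantage that grows with the number of entangled modes.

In this paper we answer the three questions of Ref. [13] and show that 3 dB is not the limit. Our main tool is an encoding that lets a heterodyne-based receiver recover an *arbitrary* multimode probe, degraded only by loss. It extends the conversion of Ref. [5], which produces displaced thermal states, and for one photon it uses the state of Refs. [1,4]. With it we find the exact optimal QFI at all values of loss and noise. For a random phase we show that the effect noticed in Ref. [17] holds in thermal noise of any brightness and against every unentangled probe, and we find its optimal size for weak echoes.

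Section II describes the model, probes and receivers. Section III states the results, and Sec. IV discusses their scope. All proofs are in Sec. V.

## II. Model

### A. Doppler parameter encoding and noise model

We use the model of Ref. [13], with an explicit echo phase $\phi$. A target approaching at speed $v$ returns the field

$$\hat a_R(\omega)=\sqrt{\eta\mu}\,e^{i\phi}\,\hat a_S(\mu\omega)+\sqrt{1-\eta}\,\hat a_B(\omega),\qquad \mu=\frac{c-v}{c+v}. \tag{1}$$

The background $\hat a_B$ is thermal with $N_B/(1-\eta)$ photons per mode. Both $0<\eta<1$ and $N_B>0$ are independent of frequency. We consider two cases.

- **Stable phase:** $\phi$ is known, as in Ref. [13].
- **Random phase:** $\phi$ is unknown, uniformly distributed, constant during a pulse and independent between pulses.

The thermal channel equals a pure loss of transmissivity $\tau$ followed by a quantum-limited amplifier $\mathcal A_G$ of gain $G$ [18], where

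$$G=N_B+1,\qquad \tau=\frac{\eta}{N_B+1}. \tag{2}$$

Set $\theta=\ln\mu$ and $x=\ln(\omega/\omega_c)$, with $\omega_c$ the carrier frequency. If a spectral amplitude $f$ is written as $F(x)=\omega^{1/2}f(\omega)$, the Doppler effect becomes a translation:

$$(u_\theta F)(x)=F(x+\theta),\qquad u_\theta=e^{-i\theta g},\qquad g=i\partial_x. \tag{3}$$

Let $\gamma_1$ be the operator with kernel $\langle\hat a_S^\dagger(x')\hat a_S(x)\rangle$. The resources of a probe are

$$N_S=\operatorname{Tr}\gamma_1,\qquad \mathcal E=\operatorname{Tr}[g\gamma_1g], \tag{4}$$

both assumed finite. Integration by parts gives $\|gF\|^2=\int\omega^2|f'|^2d\omega-1/4$. A narrowband pulse of rms duration $\Delta T$, centered at $t=0$, therefore has $\mathcal E\simeq\omega_c^2\Delta T^2N_S$. Fixing $N_S$ and $\mathcal E$ is thus the matching of energy, carrier and duration used in Ref. [13]. The same moment of the generator appears in Ref. [11].

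### B. Discrete modes

Let $F_1,\dots,F_m$ be smooth orthonormal functions supported in an interval of length $\ell/2$. We form a comb with $d$ teeth, made of the modes $F_j(x-k\ell)$ for $k=1,\dots,d$, with annihilation operators $\hat a_{jk}$.

For $|\theta|\le\ell/2$ the Doppler effect does not couple different teeth, and it acts identically on all of them. Before the amplifier, each tooth undergoes the pure-loss channel $\mathcal L_T$, which maps $\hat{\mathbf a}$ to $T\hat{\mathbf a}$ plus vacuum noise, with

$$T_{ij}=\sqrt\tau\,e^{i\phi}\langle F_i,u_\theta F_j\rangle. \tag{5}$$

For local estimation two modes suffice. We take $F_1$ real, $\kappa=\|F_1'\|$ and $F_2=F_1'/\kappa$, so that

$$T=\sqrt\tau\,e^{i\phi}\begin{pmatrix}1&-\kappa\theta\\ \kappa\theta&1\end{pmatrix}+O(\theta^2). \tag{6}$$

The number $d$ plays the role of a time–bandwidth product. Compressing the $x$ axis by a factor $\lambda$ multiplies both the QFI and $\mathcal E$ by $\lambda^2$. Every advantage found below can therefore be realized inside an arbitrarily narrow band, with sufficiently long pulses.

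### C. Classical light

For a stable phase, a coherent state has the following QFI for $\theta$ [13]:

$$J_c=\frac{4\eta\,\mathcal E}{2N_B+1}. \tag{7}$$

By convexity, mixtures of coherent states do no better.

We also consider the larger class of *unentangled* probes, meaning those separable between signal and idler. Their signal state may be arbitrarily nonclassical.

### D. Quantum light

The idler has one mode $\hat b_k$ for each tooth. We use two families of probes.

The *SPDC comb* consists of $d$ two-mode squeezed vacua on the pairs $(\hat a_{1k},\hat b_k)$, each with $\nu=N_S/d$ signal photons. It has $\mathcal E=\kappa^2N_S$.

The *encoded probes* start from any state of the modes $F_1,\dots,F_m$, whose annihilation operators we call $\hat c_j$. Write it as $|\psi\rangle=\sum_p\psi_p(\hat c_1^\dagger,\dots,\hat c_m^\dagger)|0\rangle$, with $\psi_p$ a homogeneous polynomial of degree $p$. We define

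$$V|\psi\rangle=\sum_p\frac{\psi_p(\hat P_1^\dagger,\dots,\hat P_m^\dagger)}{\sqrt{(d)_p}}|0\rangle,\qquad \hat P_j^\dagger=\sum_{k=1}^d\hat a_{jk}^\dagger\hat b_k^\dagger, \tag{8}$$

where $(d)_p=d(d+1)\cdots(d+p-1)$. Each photon is spread over the comb and paired with an idler photon. The idler records the tooth $k$ but not the mode $j$.

### E. Receivers

As in Refs. [5,6], the receiver first heterodynes the returned comb modes. We call the outcomes $\alpha_{jk}$.

For encoded probes, it applies Gram–Schmidt orthonormalization to the $m$ rows of the matrix $(\bar\alpha_{jk})$, obtaining rows $(Q_{jk})$. A passive interferometer then extracts the idler modes $\hat B_j^\dagger=\sum_kQ_{jk}\hat b_k^\dagger$, which we identify with $\hat c_j^\dagger$. We call this channel $\mathcal R$.

For the SPDC comb, the receiver measures

$$\hat O_d=\hat X_1^\dagger\hat X_2+\hat X_2^\dagger\hat X_1,\qquad \hat X_j=\sum_k\alpha_{jk}\hat b_k. \tag{9}$$

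This is a Hermitian form of rank at most two in the idler modes, so it needs an interferometer and two photon counters. Neither receiver uses the values of $\eta$, $N_B$ or $\phi$.

## III. Results

### A. Figures of merit and comparison scheme

We write $J$ for the QFI per pulse with respect to $\theta$; the QFI for $\mu$ is $J/\mu^2$. Since the noise commutes with $u_\theta$, it is enough to work at $\theta=0$. We rate a specific observable by its sensitivity

$$S(\hat O)=\frac{(\partial_\theta\langle\hat O\rangle)^2}{\langle\hat O^2\rangle}\le J. \tag{10}$$

Probes are always compared at equal $\mathcal E$. In addition we fix either the mean photon number $N_S$ or the maximal photon number $n$ of a pulse.

### B. Thermal noise as pure loss

**Theorem 1.** *Let $\rho$ be any state with at most $n$ photons in $m$ modes, possibly entangled with a further ancilla, and let $d>2m$. The map $V$ is an isometry that preserves $\mathcal E$ and the distribution of the signal photon number. For every $m\times m$ contraction $T$ and every $G\ge1$,*

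$$\frac12\Big\|\mathcal R\circ\mathcal A_G\circ\mathcal L_T^{\otimes d}(V\rho V^\dagger)-\mathcal L_T(\rho)\Big\|_1\le\sqrt{\frac{n(n+2m)}{d}}. \tag{11}$$

The error does not depend on the background or on the target. This has a consequence beyond local estimation. Take any task with a bounded cost function and a bounded range of $\theta$. Allow probes of bounded photon number, and let probes and receivers use finitely many smooth, compactly supported modes. Then, at equal resources, *the optimal cost for $(\eta,N_B)$ equals the optimal cost for $(\tau,0)$*.

Indeed, given a background-free protocol, let the $F_j$ span the modes it uses and take $\ell$ large. Equation (11) reproduces its statistics, uniformly in $\theta$ and $\phi$, as $d\to\infty$. Conversely, a background-free receiver can apply $\mathcal A_G$ itself.

### C. QFI comparison with stable phase

**Theorem 2.** *For either phase model and all $N_S,\mathcal E>0$, the supremum of the QFI over all signal–idler states with these resources is*

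$$J_{\rm opt}=\frac{4\eta\,\mathcal E}{N_B+1-\eta}. \tag{12}$$

*The same expression bounds the total QFI of any adaptive protocol with several pulses, with $\mathcal E$ summed over the pulses.*

For a stable phase the optimal advantage is therefore

$$\frac{J_{\rm opt}}{J_c}=\frac{2N_B+1}{N_B+1-\eta}=2+\frac{2\eta-1}{N_B+1-\eta}. \tag{13}$$

The 3 dB of Ref. [13] is thus optimal as $N_B\to\infty$. It is exceeded at every finite $N_B$ when $\eta>1/2$. The supremum is approached by encoding a coherent state in $F_1$ together with a squeezed vacuum in $F_2$.

The upper bound combines known techniques [3,7,19,20]; the new ingredient is the protocol that matches it. For comparison, in the estimation of a single phase, two-mode squeezed vacuum of brightness $\nu$ gives a QFI per photon of $4\eta(\nu+1)/[N_B+1+\nu(2N_B+1-\eta)]$ [8]. For every $\nu$, this is strictly below the coefficient in Eq. (12). At $\eta=0.9$ and $N_B=1$, it yields an advantage of at most $1.5$, whereas Eq. (13) gives $2.7$.

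When $\tau$ is small, SPDC light is already nearly optimal, and no limit needs to be taken to quantify this.

**Theorem 3.** *Let $d\ge3$, and let the stored idler suffer a pure loss of transmissivity $\eta_I$. For either phase model, the SPDC comb satisfies*

$$S(\hat O_d)\ge\frac{4\eta_I\eta\,\mathcal E}{N_B+1}\,\frac1{1+\delta},\qquad \delta=\frac{1+2N_S+2(N_B+1)/\eta}{d}. \tag{14}$$

For $\eta_I=1$, this is a fraction $(1-\tau)/(1+\delta)$ of $J_{\rm opt}$. The total photon number $N_S$ need not be small.

### D. QFI comparison with random phase

The last two theorems are unaffected by a random phase. Unentangled probes, in contrast, lose most of their information when the echo is weak.

**Theorem 4.** *Let the phase be random.*

*(a) Every coherent pulse satisfies*

$$J\le\frac{4\eta^2N_S\,\mathcal E}{2N_B(N_B+1)+\eta N_S}. \tag{15}$$

*(b) Every unentangled probe with at most $n$ signal photons satisfies*

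$$J\le\frac{2\eta^2n\,\mathcal E}{N_B(N_B+1)}\;\frac{I_0\!\big(2\eta n/\sqrt{N_B(N_B+1)}\big)}{(1-\tau)^n}, \tag{16}$$

*where $I_0$ is the modified Bessel function.*

*(c) Among probes with at most $n$ signal photons, let $R_n$ be the supremum of $J/\mathcal E$ over all probes divided by its supremum over unentangled probes. As $\eta n/N_B\to0$,*

$$R_n=\frac{2N_B}{\eta n}\Big[1+O\Big(\frac{\eta n}{N_B}\Big)\Big]. \tag{17}$$

Without entanglement the QFI is quadratic in $\eta$, while with entanglement it stays linear. The physical reason is that the echo must serve as its own phase reference. For an unentangled probe this reference is buried in the background. After the conversion of Theorem 1, no background is left.

Dividing Eq. (14) by Eq. (15) compares the explicit SPDC scheme with the best measurement on any coherent pulse of equal $N_S$ and $\mathcal E$:

$$\frac{S(\hat O_d)}{J_{\rm coherent}}\ge\frac{2N_B}{\eta N_S}\,\frac{\eta_I}{1+\delta}. \tag{18}$$

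For $\eta=0.01$, $N_B=20$, $N_S=10$, $d=10^4$ and $\eta_I=1$, the right-hand side exceeds $280$, or 24 dB. It still exceeds 21 dB if half of the idler is lost. As $\eta\to0$ at fixed $d$, it tends to $\eta_I\,dN_B/[N_S(N_B+1)]$, so a large advantage remains for arbitrarily faint targets.

The constraint on each pulse is essential here. If a classical transmitter may pool its energy into rare pulses with $\eta N_S\gg N_B$, it recovers Eq. (7), as Eq. (30) below shows. The advantage then returns to Eq. (13). Equations (17) and (18) concern transmitters whose energy per coherence time of the echo is limited.

## IV. Conclusions and outlooks

With enough entangled modes, a thermal background affects a Doppler radar only by dividing its transmissivity by $N_B+1$. This fixes the optimal QFI exactly, and reduces global estimation problems to their pure-loss versions. For weak echoes with random phase, it gives an advantage that grows without bound, and we have determined its leading coefficient.

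Some limitations remain. The phase must be common to all teeth of the comb, so the delay of the echo must be known to within the inverse bandwidth. The idler must be stored until the heterodyne outcomes are available. The encoded probes are generally non-Gaussian and we have not proposed a source for them, although Theorem 3 makes them unnecessary when $\tau\ll1$. The exact optimum at finite $d$, and the joint estimation of range and velocity, are open.

## V. Methods

### A. Quantum estimation theory

For a differentiable family of states, the QFI can be written as [21]

$$J=\sup_{X=X^\dagger}\frac{(\operatorname{Tr}\dot\rho X)^2}{\operatorname{Tr}\rho X^2}, \tag{19}$$

where the dot denotes $\partial_\theta$. It is convex and does not increase under $\theta$-independent channels. It is at most $4\|\dot\Psi\|^2$ for any differentiable purification $\Psi_\theta$.

A thermal field on infinitely many modes has no Fock-space density operator. We therefore define $J$ as the supremum over finite sets of received modes, taken together with the whole idler.

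### B. The amplifier

Let $q=N_B/G$, and let $\rho_B\propto q^{\hat N}$ be the thermal state with $N_B$ photons per mode. A dilation of $\mathcal A_G$, with environment mode $\hat e$, is $|p\rangle\mapsto G^{-(p+1)/2}e^{\sqrt q\,\hat a^\dagger\hat e^\dagger}|p,0\rangle$. Hence, for each mode,

$$\mathcal A_G\big(\hat a^{\dagger r}|0\rangle\langle0|\hat a^s\big)=G^{-(r+s)/2}\,\hat a^{\dagger r}\rho_B\,\hat a^s. \tag{20}$$

Taking expectations in coherent states gives

$$\langle\alpha|\mathcal A_G(\sigma)|\alpha\rangle=G^{-1}\langle\alpha/\sqrt G|\sigma|\alpha/\sqrt G\rangle.$$

An amplifier before a heterodyne detector therefore only rescales the outcomes. Both $\mathcal R$ and $S(\hat O_d)$ are invariant under this rescaling, so we omit the amplifier when analyzing them.

### C. Proof of Theorem 1

*The encoding.* An isometry $w$ of mode spaces acts on Fock space by the substitution $\hat c_j^\dagger\mapsto\sum_iw_{ij}\hat c_i^\dagger$; we call this map $\Gamma(w)$. Applied to every tooth, it makes the same substitution on the $\hat P_j^\dagger$. Thus

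$$\Gamma(w\otimes\mathbb 1_d)\,V=V\,\Gamma(w). \tag{21}$$

In particular, $V^\dagger V$ preserves the photon number and commutes with $U(m)$. By Schur's lemma it is a scalar on each $p$-photon sector. The multinomial theorem gives

$$\|(\hat P_1^\dagger)^p|0\rangle\|^2=p!^2\binom{p+d-1}{p}=p!\,(d)_p,$$

so this scalar is one.

The signal photon number is clearly preserved. Differentiating Eq. (21) shows that $\sum_k\langle\hat a_{ik}^\dagger\hat a_{jk}\rangle=\langle\hat c_i^\dagger\hat c_j\rangle$. Since the teeth have disjoint supports, $\mathcal E=\sum_{ijk}\langle F_i',F_j'\rangle\langle\hat a_{ik}^\dagger\hat a_{jk}\rangle$ is preserved too.

*The decoded state.* By purification we may assume $\rho=|\psi\rangle\langle\psi|$. Dilate $\mathcal L_T$ with the isometry $w:\mathbb C^m\to\mathbb C^{2m}$ whose two blocks are $T$ and $\sqrt{\mathbb 1-T^\dagger T}$, and put $|\chi\rangle=\Gamma(w)|\psi\rangle$. Tracing out the last $m$ modes of $\chi$ gives $\mathcal L_T(\rho)$. By Eq. (21), the joint state of the echo, the lost light and the idler is $V|\chi\rangle$.

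Imagine that the lost light is also heterodyned, which does not alter the receiver's output. Collect the conjugated outcomes in a $2m\times d$ matrix $Z$. For any polynomial $h$ we have $\langle\alpha|h(\hat a^\dagger)|0\rangle=e^{-|\alpha|^2/2}h(\bar\alpha)$. The measurement therefore replaces $\hat P_j^\dagger$ by $\sum_kZ_{jk}\hat b_k^\dagger$, and the remaining weight is the standard complex Gaussian measure on $Z$.

Gram–Schmidt gives $Z=LQ$, where $L$ is lower triangular with positive diagonal and $Q$ has orthonormal rows. The first $m$ rows of $Q$ are exactly those computed by the receiver. Identify the $2m$ idler modes defined by $Q$ with $\hat c_1,\dots,\hat c_{2m}$. Their state, averaged over the outcomes, is

$$\Omega=\mathbb E\big[K_L|\chi\rangle\langle\chi|K_L^\dagger\big].$$

Here $K_L$ substitutes $\hat c_j^\dagger\mapsto\sum_{i\le j}L_{ji}\hat c_i^\dagger$ and multiplies the $p$-photon sector by $(d)_p^{-1/2}$. The output of $\mathcal R$ is obtained from $\Omega$ by tracing out the last $m$ modes.

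*The fidelity.* By the complex Bartlett decomposition [22], the entries of $L$ are independent. Those below the diagonal are circular Gaussians, and $L_{jj}^2$ has the Gamma distribution with shape $d-j+1$ and unit scale.

The operator $K_L$ is polynomial in the off-diagonal entries and contains none of their conjugates, so averaging sets them to zero. Hence $\mathbb EK_L$ is diagonal in the Fock basis. Its eigenvalue on $|p_1,\dots,p_{2m}\rangle$ is $(d)_p^{-1/2}\prod_j\mathbb EL_{jj}^{p_j}$, where $p=\sum_jp_j\le n$. Jensen's inequality gives

$$\mathbb EL_{jj}^{p_j}\ge\big(\mathbb EL_{jj}^{-2}\big)^{-p_j/2}=(d-j)^{p_j/2}.$$

Since $(d)_p\le(d+n)^p$, each eigenvalue is at least $[(d-2m)/(d+n)]^{n/2}$. Therefore

$$\langle\chi|\Omega|\chi\rangle\ge\big|\langle\chi|\mathbb EK_L|\chi\rangle\big|^2\ge\Big(\frac{d-2m}{d+n}\Big)^n\ge1-\frac{n(n+2m)}d. \tag{22}$$

The trace distance between $\Omega$ and $\chi$ is at most $\sqrt{1-\langle\chi|\Omega|\chi\rangle}$, and it does not increase under a partial trace. This proves Eq. (11). ∎

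*Convergence of derivatives.* A state with at most $n$ photons is a linear function of its normally ordered moments of order at most $2n$. Both states in Eq. (11) are therefore polynomials of degree at most $2n$ in the entries of $T$ and $\bar T$. Without an extra ancilla, they take values in a finite-dimensional space that does not depend on $d$.

The set of contractions has nonempty interior, so uniform convergence on it implies convergence of all coefficients. Thus the $\theta$-derivatives converge as well, uniformly in $\phi$. In particular, the sensitivity of a fixed observable with $\langle\hat O^2\rangle>0$ converges to its pure-loss value.

### D. Proof of Theorem 2

#### 1. Upper bound

Amplification and phase randomization cannot increase the QFI, so it suffices to treat pure loss. Following the purification method [19], we let the environment depend on $\theta$:

$$w_\theta F=\sqrt\tau\,e^{-i\theta g}F\ \oplus\ \sqrt{1-\tau}\,e^{i\theta g\tau/(1-\tau)}F.$$

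Direct calculation gives $w^\dagger\dot w=0$ and $\dot w^\dagger\dot w=\tau g^2/(1-\tau)$.

On the $p$-photon sector, $W=\Gamma(w)$ equals $w^{\otimes p}$. All cross terms in $\dot W^\dagger\dot W$ contain a factor $w^\dagger\dot w$ and vanish. Hence

$$W^\dagger\dot W=0,\qquad\|\dot W\Psi\|^2=\frac\tau{1-\tau}\,\mathcal E. \tag{23}$$

These identities hold at every $\theta$ for vectors with bounded photon number and bounded spectral support in $g$. By density, they and the differentiability of $W_\theta\Psi$ extend to every $\Psi$ with finite $\mathcal E$. It follows that $J\le4\tau\mathcal E/(1-\tau)$, which is the right-hand side of Eq. (12).

For an adaptive protocol we argue as in Ref. [20] and dilate all intermediate operations to isometries. The derivative of the final vector is a sum with one term per pulse. The inner product of two different terms contains $W^\dagger\dot W$ or its adjoint at the later pulse, so it vanishes. The squared norms in Eq. (23) therefore add.

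#### 2. Attainability

Use the two modes of Eq. (6) and the observable $\hat O=\hat c_1^\dagger\hat c_2+\hat c_2^\dagger\hat c_1$, whose statistics do not depend on $\phi$. Write $\hat n_j=\hat c_j^\dagger\hat c_j$. Since $\hat O^2={:}\hat O^2{:}+\hat n_1+\hat n_2$, the sensitivity after pure loss is

$$S(\hat O)=\frac{4\tau\kappa^2\langle\hat n_1-\hat n_2\rangle^2}{\tau\langle\hat O^2\rangle+(1-\tau)\langle\hat n_1+\hat n_2\rangle}, \tag{24}$$

with expectations taken in the input state.

As in Caves's interferometer [23], put a coherent state with $A$ photons in mode 1 and a suitably oriented squeezed vacuum with parameter $r$ in mode 2. Then

$$\langle\hat O^2\rangle=Ae^{-2r}+\sinh^2r,\qquad \mathcal E=A\kappa^2+\|F_2'\|^2\sinh^2r.$$

As $A\to\infty$, the ratio $S/\mathcal E$ tends to $4\tau/(1-\tau+\tau e^{-2r})$.

Choose $r$ and then $A\ge 2N_S$ so that this ratio is as close as desired to $4\tau/(1-\tau)$. Truncate the state at a large photon number and normalize it, which changes the moments involved arbitrarily little. Then encode it with $V$, decode with $\mathcal R$, and measure $\hat O$. By Sec. V C, for large $d$ the ratio $S/\mathcal E$ in the thermal channel is again arbitrarily close to $4\tau/(1-\tau)$.

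It remains to match the prescribed resources. To obtain the mean $N_S$, send this probe with the appropriate probability and the vacuum otherwise, and store the choice with the idler. To obtain $\mathcal E$, rescale the $x$ axis. Neither step changes $J/\mathcal E$. ∎

### E. Proof of Theorem 3

First let $\eta_I=1$. Heterodyne outcomes reproduce antinormally ordered moments of the echo. Normally ordered idler moments can be computed by replacing $\hat b_k$ with a complex variable $\beta_k$. The triples $(\alpha_{1k},\alpha_{2k},\beta_k)$ are then independent centered Gaussians. Up to conjugation, their only nonzero second moments are

$$\mathbb E\,\bar\alpha_i\alpha_j=\delta_{ij}+\bar T_{i1}T_{j1}\nu,\qquad \mathbb E\,\alpha_j\beta=T_{j1}\sqrt{\nu(\nu+1)},\qquad\mathbb E|\beta|^2=\nu.$$

This covariance is positive because $|T_{11}|^2+|T_{21}|^2\le1$.

Put $X_j=\sum_k\alpha_{jk}\beta_k$, $\epsilon=1/d$ and $z=\nu(1+\epsilon)$. Wick's theorem gives $\mathbb E\bar X_1X_2=\bar T_{11}T_{21}[d^2\nu(\nu+1)+d\nu^2]$. By Eq. (6),

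$$\partial_\theta\langle\hat O_d\rangle=2\tau\kappa\,dN_S(1+z). \tag{25}$$

For the second moment, write $\hat O_d=\hat{\mathbf b}^\dagger M\hat{\mathbf b}$, so that $\hat O_d^2={:}\hat O_d^2{:}+\hat{\mathbf b}^\dagger M^2\hat{\mathbf b}$. At $\theta=0$ the $\alpha_{2k}$ are standard circular Gaussians, independent of the other variables. Averaging over them gives

$$\langle\hat O_d^2\rangle=\mathbb E\big[2|X_1|^2Y+\|\boldsymbol\alpha_1\|^2Y+d|X_1|^2\big],\qquad Y=\|\boldsymbol\beta\|^2. \tag{26}$$

Now write $\alpha_{1k}=h\bar\beta_k+\zeta_k$, where $|h|^2=\tau(\nu+1)/\nu$ and the $\zeta_k$ are independent of $\boldsymbol\beta$, with variance $1-\tau$. Given $\boldsymbol\beta$, the mean of $|X_1|^2$ is $|h|^2Y^2+(1-\tau)Y$, and the mean of $\|\boldsymbol\alpha_1\|^2$ is $|h|^2Y+(1-\tau)d$. Hence

$$\langle\hat O_d^2\rangle=|h|^2\,\mathbb E[2Y^3+(d+1)Y^2]+2(1-\tau)\,\mathbb E[Y^2+dY].$$

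Substituting $\mathbb EY^p=\nu^p(d)_p$, we obtain

$$\begin{aligned}\frac{\langle\hat O_d^2\rangle}{d^2N_S}&=2\epsilon(1+z)+\tau\Big[1+\epsilon^2+3(1+\epsilon)z+2\,\frac{1+2\epsilon}{1+\epsilon}\,z^2\Big]\\ &\le2\epsilon(1+z)^2+\tau(1+\epsilon)(1+z)^3.\end{aligned} \tag{27}$$

Neither Eq. (25) nor Eq. (27) depends on $\phi$. Together they give

$$S(\hat O_d)\ge\frac{4\tau\mathcal E}{(1+\epsilon)(1+z)+2\epsilon/\tau}.$$

For $d\ge3$ we have $(1+\epsilon)^2\le2$, and so $(1+\epsilon)(1+z)\le1+\epsilon(1+2N_S)$. This proves Eq. (14) for $\eta_I=1$.

Idler loss replaces $\boldsymbol\beta$ by $\sqrt{\eta_I}\,\boldsymbol\beta$. It multiplies Eq. (25) by $\eta_I$, and each of the nonnegative terms in Eq. (26) by at most $\eta_I$. The sensitivity is therefore at least $\eta_I$ times its lossless value. ∎

### F. Proof of Theorem 4

#### 1. Coherent states

Let the pulse occupy the mode $F$, and put

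$$s=\eta N_S,\qquad y=\frac{s}{N_BG},\qquad \Delta^2=\|gF\|^2-\langle F,gF\rangle^2\le\frac{\mathcal E}{N_S}.$$

To first order, $\theta$ has two effects. It shifts the phase of $F$, which is erased by the average over $\phi$. It also acts as a beam splitter of angle $\Delta\,\theta$ between $F$ and one orthogonal mode.

At $\theta=0$ these two modes are independent and diagonal in the Fock basis. The second is thermal, with probabilities $t_k=(1-q)q^k$. The first has the displaced thermal distribution

$$\pi_j=(1-q)q^je^{-s/G}\sum_{i=0}^j\binom ji\frac{y^i}{i!}.$$

The beam splitter couples $|j+1,k\rangle$ to $|j,k+1\rangle$, with squared matrix element $\Delta^2(j+1)(k+1)$. Using $\sum_k(k+1)t_k=G$, the spectral formula for the QFI [21] becomes

$$J=4\Delta^2G\sum_j(j+1)\frac{(\pi_{j+1}-q\pi_j)^2}{\pi_{j+1}+q\pi_j}.$$

Pascal's rule shows that $1\le\pi_{j+1}/(q\pi_j)\le1+y$. Therefore

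$$0\le\frac{\pi_{j+1}-q\pi_j}{\pi_{j+1}+q\pi_j}\le\frac y{2+y}.$$

The mean of $\pi$ is $N_B+s$, so $\sum_j(j+1)(\pi_{j+1}-q\pi_j)=s/G$. Hence $J\le4\Delta^2sy/(2+y)$, which gives Eq. (15).

#### 2. Unentangled states

Since $J$ is convex and $\mathcal E$ is linear, it suffices to treat product states, for which the idler can be discarded. Fix a finite set of received modes, with projector $\Pi$. Before the amplifier, their phase-averaged state is block diagonal in the photon number: $\sigma=\bigoplus_{k\le n}\sigma_k$. Its vacuum weight satisfies $\sigma_0\ge(1-\tau)^n$. The received state thus obeys

$$\rho=\mathcal A_G(\sigma)\ge(1-\tau)^n\rho_B.$$

For an operator $A$ on the symmetric $k$-photon space, write

$$\hat A=\sum_{\mathbf i,\mathbf j}A_{\mathbf{ij}}\,\hat a^\dagger_{i_1}\cdots\hat a^\dagger_{i_k}\hat a_{j_1}\cdots\hat a_{j_k}.$$

Equation (20) and the identity $\hat a^\dagger\rho_B=q^{-1}\rho_B\hat a^\dagger$ give $\rho=\rho_BH$, where $H=\sum_k\hat\sigma_k/(k!N_B^k)$. Applying the Cauchy–Schwarz inequality in Eq. (19), we find

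$$J\le(1-\tau)^{-n}\operatorname{Tr}[\rho_B\dot H^2]. \tag{28}$$

We evaluate this trace by Wick's theorem, with contractions $\langle\hat a_i^\dagger\hat a_j\rangle=N_B\delta_{ij}$ and $\langle\hat a_i\hat a_j^\dagger\rangle=G\delta_{ij}$. Let $\mathcal W(A)$ denote $\hat A$ Wick-ordered with respect to $\rho_B$, that is, with its internal contractions removed. There are $\binom kl^2(k-l)!$ ways to contract $k-l$ pairs within $\hat\sigma_k$. Hence

$$H=\sum_l\frac{\mathcal W(C_l)}{l!^2N_B^l},\qquad C_l=\sum_{k\ge l}\frac{k!}{(k-l)!}\operatorname{Tr}_{k-l}\sigma_k,$$

where $\operatorname{Tr}_{k-l}$ traces out $k-l$ photons. The operator $C_l$ is the matrix of normally ordered $l$-photon correlations of $\sigma$.

For operators $A$ and $A'$ on $l$ and $l'$ photons, only contractions between the two factors remain, so

$$\operatorname{Tr}[\rho_B\mathcal W(A)\mathcal W(A')]=\delta_{ll'}\,l!^2(N_BG)^l\operatorname{Tr}AA'.$$

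Therefore

$$\operatorname{Tr}[\rho_B\dot H^2]=\sum_{l\ge1}\frac{(G/N_B)^l}{l!^2}\,\|\dot C_l\|_2^2. \tag{29}$$

Let $\gamma_l$ be the corresponding correlation operator of the transmitted state, and let $g_l$ be the sum of $g$ over the $l$ tensor factors. Pure loss multiplies these correlations by $\tau^l$, so

$$\dot C_l=-i\tau^l\,\Pi^{\otimes l}[g_l,\gamma_l]\,\Pi^{\otimes l}.$$

Because there are at most $n$ photons, $\|\gamma_l\|\le n^l$ and $\operatorname{Tr}_{l-1}\gamma_l\le n^{l-1}\gamma_1$. Also, $g_l^2$ is at most $l$ times the sum of $g^2$ over the factors. Thus $\operatorname{Tr}[g_l\gamma_lg_l]\le l^2n^{l-1}\mathcal E$, and

$$\|[g_l,\gamma_l]\|_2^2=2\operatorname{Tr}[g_l\gamma_l^2g_l]-2\|\gamma_l^{1/2}g_l\gamma_l^{1/2}\|_2^2\le2l^2n^{2l-1}\mathcal E.$$

With $\xi=\eta^2/(N_BG)$, Eq. (29) is then at most

$$2\xi n\mathcal E\sum_{l\ge1}\frac{(\xi n^2)^{l-1}}{(l-1)!^2}=2\xi n\mathcal E\,I_0(2n\sqrt\xi).$$

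This bound does not depend on $\Pi$, so Eq. (28) proves Eq. (16).

#### 3. The optimal ratio

For the Fock state $|n,0\rangle$, Eq. (24) gives $S=4\tau\mathcal E$. Its encoded version has exactly $n$ signal photons. By Sec. V C and Theorem 2, the supremum of $J/\mathcal E$ over all probes with at most $n$ photons lies between $4\tau$ and $4\tau/(1-\tau)$.

For a lower bound without an idler, send any state with mean photon number $N_S$ in the mode $F_1$, and measure $\hat O$ directly on the echo. At $\theta=0$, mode 2 is thermal and independent of mode 1. With $s=\eta N_S$, we find $\partial_\theta\langle\hat O\rangle=2\kappa s$ and $\langle\hat O^2\rangle=(N_B+s)G+(G+s)N_B$. Hence

$$J\ge\frac{4\eta^2N_S\,\mathcal E}{2N_B(N_B+1)+(2N_B+1)\eta N_S}. \tag{30}$$

Applying this to the $n$-photon Fock state, and using Eq. (16) in the other direction, we conclude that

$$\frac{(1-\tau)^n}{I_0(2\eta n/\sqrt{N_BG})}\ \le\ \frac{\eta n}{2N_B}\,R_n\ \le\ \frac{1+\eta n/N_B}{1-\tau}. \tag{31}$$

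Both outer expressions are $1+O(\eta n/N_B)$, which proves Eq. (17). ∎

## References

[1] S. Lloyd, Science **321**, 1463 (2008).

[2] S.-H. Tan *et al.*, Phys. Rev. Lett. **101**, 253601 (2008).

[3] R. Nair and M. Gu, Optica **7**, 771 (2020).

[4] A. Pannu, A. S. Helmy and H. El Gamal, arXiv:2407.08005; J. H. Shapiro, arXiv:2409.08574.

[5] H. Shi, B. Zhang and Q. Zhuang, arXiv:2207.06609; H. Shi, B. Zhang, J. H. Shapiro, Z. Zhang and Q. Zhuang, arXiv:2309.12629.

[6] M. Reichert, Q. Zhuang, J. H. Shapiro and R. Di Candia, Phys. Rev. Applied **20**, 014030 (2023).

[7] C. N. Gagatsos, B. A. Bash, S. Guha and A. Datta, Phys. Rev. A **96**, 062306 (2017).

[8] H. Shi, Z. Zhang and Q. Zhuang, Phys. Rev. Applied **13**, 034029 (2020).

[9] Q. Zhuang and J. H. Shapiro, Phys. Rev. Lett. **128**, 010501 (2022).

[10] M. Reichert, R. Di Candia, M. Z. Win and M. Sanz, npj Quantum Inf. **8**, 147 (2022).

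[11] M. Reichert, M. Sanz and N. Fabre, arXiv:2603.24778.

[12] Z. Gong and S. Guha, arXiv:2606.00256.

[13] R. Wei, F. Albarelli, J. Li and V. Giovannetti, *Quantum illumination advantage in quantum Doppler radar*, arXiv:2411.14414.

[14] Q. Zhuang, Z. Zhang and J. H. Shapiro, Phys. Rev. A **96**, 020302 (2017).

[15] X. Chen and Q. Zhuang, arXiv:2212.08190.

[16] K. Shiraiwa and S. Kukita, arXiv:2608.13997.

[17] A. O. C. Davis, G. Sorelli, V. Thiel and B. J. Smith, arXiv:2110.07324.

[18] F. Caruso, V. Giovannetti and A. S. Holevo, New J. Phys. **8**, 310 (2006).

[19] B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[20] R. Demkowicz-Dobrzański and L. Maccone, Phys. Rev. Lett. **113**, 250801 (2014).

[21] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982); S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

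[22] N. R. Goodman, Ann. Math. Stat. **34**, 152 (1963).

[23] C. M. Caves, Phys. Rev. D **23**, 1693 (1981).
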